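\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\PGammaU}{P\Gamma U}
\DeclareMathOperator{\PGammaSp}{P\Gamma Sp}
\DeclareMathOperator{\PGammaO}{P\Gamma O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Trades and non-spreading classical groups]{Trades in finite polar spaces: a short proof that classical groups are non-spreading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Giudici, Lansdown and Royle studied the spreading property for finite classical groups acting on singular points by assembling constructions of $k$-ovoids. We give a short proof of their non-spreading theorem, in which every witness is a cone over a configuration in a generalised quadrangle. One further paragraph covers all unitary groups of odd dimension at least $5$, where their result was conditional and confined to dimension $5$ and odd characteristic. We also derive the $k$-ovoids directly, correcting the existence statement for elliptic quadrics.
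\end{abstract}

\maketitle

\section{Introduction}

Spreading is one of the conditions in the synchronisation hierarchy \cite{ACS}, and it is stronger than both separation and synchronisation. Let $G$ be transitive on a finite set $\Omega$. We view a multiset as a function $X\colon\Omega\to\mathbb{Z}_{\ge0}$, of cardinality $|X|=\sum_\omega X(\omega)$, and call it \emph{nontrivial} if it is neither constant nor supported on one element. The group is \emph{non-spreading} if, for some nontrivial set $Y$ and some nontrivial multiset $X$ of cardinality dividing $|\Omega|$, the sum of $X$ over $Y^g$ does not depend on $g\in G$.

The main theorem of Bamberg, Giudici, Lansdown and Royle \cite[Theorem 3.17]{BGLR} says that the symplectic, orthogonal and even-dimensional unitary groups are non-spreading on singular points. Their proof looks for a nontrivial $k$-ovoid in each polar space. It rests on a theorem of Ara\'ujo, Cameron and Steinberg \cite[Theorem 6.10]{ACS}, several field reduction results of Kelly \cite{Kelly}, and the $2$-ovoids of $\sW(3,q)$ of Bamberg, Law and Penttila \cite{BLP}. A separate long calculation treats $\PGammaU(5,q)$ for $q$ odd, assuming a conjecture about equations over finite fields \cite[Theorem 4.2]{BGLR}.

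We replace $k$-ovoids by \emph{trades}. These pass from a quotient to the whole polar space by taking a cone (Lemma \ref{cone}), so only rank $2$ needs attention. This proves the non-spreading theorem (Theorem \ref{main}) from textbook facts, with no field reduction and no distinction between dimensions modulo $4$. A well-placed cone then settles all the odd-dimensional unitary groups unconditionally (Theorem \ref{unitary}), and the actions on larger totally singular subspaces follow (Corollary \ref{subspaces}).

The statement of \cite[Theorem 3.17]{BGLR} also asserts that the $k$-ovoids exist, and for elliptic quadrics this needs a correction. When $n$ is odd, the set proposed there in $\sQ^-(2n-1,q)$ is the whole quadric (see Section \ref{sec:unitary}). In fact $\sQ^-(5,q)$ has no nontrivial $k$-ovoid for $q$ even \cite{BH}. Theorem \ref{ovoids} gives a direct proof of the assertion in every case where the argument of \cite{BGLR} is valid, and in some where it is not. Apart from the counterexample, it leaves out only $\sQ^-(2n-1,q)$ with $n\ge5$ prime, where we do not know whether nontrivial $k$-ovoids exist. The non-spreading conclusion is proved with no exceptions.

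\section{Trades and cones}

A \emph{trade} of an incidence structure is a nonzero function from the points to $\{-1,0,1\}$ whose sum over each block is zero. (Compare the bitrades of Krotov, Mogilnykh and Potapov \cite{KMP}.) Adding a trade to the constant function gives a witness of the shape used in \cite[Theorems 2.2 and 5.2]{BGLR}.

\begin{lemma}\label{witness}
Let $G$ be transitive on $\Omega$, and let $Y\subset\Omega$ with $1<|Y|<|\Omega|$. If the structure with blocks $Y^g$, $g\in G$, has a trade $f$, then $G$ is non-spreading.
\end{lemma}

\begin{proof}
All points lie in equally many blocks, so $f$ has total sum zero. Hence $X=1+f$ is a nonconstant multiset of cardinality $|\Omega|$. It is not supported on one element, because its values are at most $2<|\Omega|$. Its sum over each $Y^g$ is $|Y|$.
\end{proof}

Let $V$ be a finite vector space with a nondegenerate alternating, Hermitian or quadratic form of Witt index $r$. Dimensions are vector space dimensions, and for sesquilinear forms ``singular'' means ``isotropic''. The \emph{points}, \emph{lines} and \emph{generators} of the associated polar space are the totally singular subspaces of dimension $1$, $2$ and $r$, and $r$ is its \emph{rank}. When we speak of a trade of a polar space, the blocks are the generators. If $L$ is totally singular, then $L^\perp/L$ carries a polar space of the same type and of rank $r-\dim L$.

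\begin{lemma}\label{cone}
Let $L$ be totally singular and let $f$ be a trade of $L^\perp/L$. Then the \emph{cone}
\[
f^L(P)=\begin{cases} f\big((P+L)/L\big)&\text{if $P\subseteq L^\perp$ and $P\not\subseteq L$,}\\ 0&\text{otherwise}\end{cases}
\]
is a trade of the polar space of $V$.
\end{lemma}

\begin{proof}
Clearly $f^L\ne0$. Let $M$ be a generator. The image $M'$ of $M\cap L^\perp$ in $L^\perp/L$ is totally singular. It is a generator, since $M\cap L^\perp$ has codimension at most $\dim L-\dim(M\cap L)$ in $M$. Every point of $M'$ is the image of the same number of points of $M\cap L^\perp$. So the sum of $f^L$ over $M$ is a multiple of the sum of $f$ over $M'$, which is zero.
\end{proof}

\section{Classical groups acting on singular points}

\subsection{Background}\label{background}

We name polar spaces in the usual projective notation. Besides Witt's theorem and the classification of forms, we use two standard facts.
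\begin{enumerate}
\item[(F1)] The generalised quadrangle $\sQ^-(5,q)$ is the point-line dual of $\sH(3,q^2)$, and $\sQ(4,q)$ is the dual of $\sW(3,q)$ \cite[Section 3.2]{PT}.
\item[(F2)] On the isometry group of a quadratic form with nondegenerate polar form, the map $\sgn(g)=(-1)^{\rank(g-1)}$ is a homomorphism. This is the Dickson invariant, and it equals the determinant in odd characteristic \cite[Chapter 11]{Taylor}.
\end{enumerate}
We also fix a model of the elliptic quadric. For $n\ge2$, let $F=\F_{q^n}$ and $E=\F_{q^{2n}}$, and write $\bar x=x^{q^n}$. Put
\[
Q(x)=\tr_{F/\F_q}(x\bar x),\qquad b(x,y)=\tr_{E/\F_q}(x\bar y)\qquad(x,y\in E).
\]
Then $Q$ is a quadratic form over $\F_q$ with nondegenerate polar form $b$. It has $(q^n+1)(q^{n-1}-1)$ nonzero singular vectors, so it defines $\sQ^-(2n-1,q)$.

\subsection{Spreading}

Only one quadrangle requires any work. The configuration in the next lemma comes from the hemisystems of Cossidente and Penttila \cite{CP} when $q$ is odd, and from the relative hemisystems of Penttila and Williford \cite{PW} when $q$ is even. Cancelling orbits of a subgroup of index two is the idea behind Bayens' AB-Lemma \cite{Bayens}; see also \cite{BLS}. Reflections let us treat all $q$ together without determining the orbits.

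\begin{lemma}\label{elliptic}
For every prime power $q$, there is a trade of $\sQ^-(5,q)$ that vanishes at all points of some line.
\end{lemma}

\begin{proof}
By (F1), we may work with the lines of $\sH(3,q^2)$. Take $(E,Q)$ as above with $n=2$, so that $Q$ has Witt index $1$. Extend $b$ to a Hermitian form $h$ on $V=E\otimes_{\F_q}\F_{q^2}$. The isometry group $A$ of $Q$ preserves $h$ and commutes with $\sigma\colon x\otimes\lambda\mapsto x\otimes\lambda^q$.

There is a line $\ell$ with $V=\ell\oplus\ell^\sigma$. Indeed, for $\theta\in\F_{q^2}\setminus\F_q$, the map $x\otimes\lambda\mapsto\theta x\otimes\lambda$ is self-adjoint for $h$. Its eigenspaces for $\theta$ and $\theta^q$ are complementary and interchanged by $\sigma$, and they are totally isotropic because $\theta\ne\theta^q$.

If $g\in A$ fixes $\ell$, then it also fixes $\ell^\sigma$, and $g-1$ has the same rank on both. Thus $\sgn(g)=1$. We can therefore define
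\[
f(\ell^g)=\sgn(g)\qquad(g\in A),
\]
with $f=0$ on all other lines. Then $f(m^g)=\sgn(g)f(m)$ for all lines $m$ and all $g\in A$.

Let $P=\langle u\otimes1+v\otimes\theta\rangle$ be any point. The subspace $\langle u,v\rangle^\perp$ of $E$ has dimension at least $2$, so it contains a vector $w$ with $Q(w)\ne0$. The reflection $x\mapsto x-b(x,w)Q(w)^{-1}w$ fixes $P$ and negates $f$. Hence the sum of $f$ over the lines on $P$ is zero.

Finally, a nonzero singular vector of $E$ spans a point fixed by $\sigma$. This point is on no line $\ell^g$, since $\ell^g\cap(\ell^g)^\sigma=0$. So $f$ vanishes on every line through it.
\end{proof}

\begin{theorem}\label{main}
Let $r\ge2$ and let $q$ be a prime power. The polar space of each of the groups
\[
\PGammaSp(2r,q),\quad \PGammaO^+(2r,q),\quad \PGammaU(2r,q),\quad \PGammaO(2r+1,q),\quad \PGammaO^-(2r+2,q)
\]
has a trade, and each of these groups is non-spreading on singular points.
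\end{theorem}

\begin{proof}
By Lemma \ref{witness}, with $Y$ the point set of a generator, it suffices to find a trade. By Lemma \ref{cone}, with $\dim L=r-2$, we may assume $r=2$.

For $\sW(3,q)$, $\sQ^+(3,q)$ and $\sH(3,q^2)$, write $V$ as the orthogonal sum of hyperbolic $2$-spaces $S$ and $S^\perp$. A line has at most one point in each. If it has a point $P$ in one, then it meets the other, as both lie in the $3$-space $P^\perp$. So we obtain a trade by giving the value $1$ to the points in $S$, the value $-1$ to those in $S^\perp$, and $0$ to the rest.

For $\sQ(4,q)$, an elliptic hyperplane section contains no line, so it meets each line in exactly one point. The difference of the characteristic functions of two such sections is a trade.

For $\sQ^-(5,q)$, use Lemma \ref{elliptic}.
\end{proof}

The pair $S,S^\perp$ is the smallest case of a construction in \cite[Section 5]{BGLR}. It also appears as an eigenvector of minimum support in \cite{AW}.

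\subsection{The $k$-ovoids}

A \emph{$k$-ovoid} is a set of points with exactly $k$ points in each generator. It is \emph{nontrivial} if it is neither empty nor the whole point set. None of our non-spreading results depends on this subsection, which deals with the remaining assertion of \cite[Theorem 3.17]{BGLR}. We claim no novelty for the examples, which are of the kinds found in \cite{ACS,BLP,CP,Kelly}. The simplification is that one identity replaces the results quoted from \cite{BLP,Kelly}. It is an instance of Poisson summation; compare \cite[Lemma 2.1(c)]{GMP}.

Use the model of Subsection \ref{background}, with $\perp$ referring to $b$. Fix a field $K$ with $\F_q\subseteq K\subseteq F$, and for an $\F_q$-subspace $M$ of $E$ put
\[
Z=\{x\in E:\tr_{F/K}(x\bar x)=0\},\qquad D(M)=|K|\,|M\cap Z|-|M|.
\]
Here cardinalities count vectors.

\begin{lemma}\label{poisson}
For every $\F_q$-subspace $M$ of $E$, we have $|M^\perp|\,D(M)=-q^nD(M^\perp)$.
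\end{lemma}

\begin{proof}
Let $\psi$ be the composite of $\tr_{F/\F_q}$ with a nontrivial additive character of $\F_q$. By orthogonality, $D(M)=\sum_{a\in K^*}\sum_{x\in M}\psi(ax\bar x)$. The norm $x\bar x$ takes each value in $F^*$ exactly $q^n+1$ times, so $\sum_{x\in E}\psi(ax\bar x)=-q^n$ for $a\in K^*$. Substituting $x-y/a$ for $x$ in the middle sum below gives
\[
|M^\perp|\sum_{x\in M}\psi(ax\bar x)
=\sum_{y\in M^\perp}\sum_{x\in E}\psi(ax\bar x+x\bar y+\bar xy)
=-q^n\sum_{y\in M^\perp}\psi(-a^{-1}y\bar y).
\]
Now sum over $a\in K^*$.
\end{proof}

\begin{theorem}\label{ovoids}
Each of the following polar spaces has a nontrivial $k$-ovoid:
\begin{enumerate}
\item[(a)] $\sQ^+(2n-1,q)$, $\sQ(2n,q)$ and $\sH(2n-1,q^2)$, for $n\ge2$;
\item[(b)] $\sW(2n-1,q)$, for $n\ge2$;
\item[(c)] $\sQ^-(2n-1,q)$, for $n$ composite;
\item[(d)] $\sQ^-(5,q)$, for $q$ odd.
\end{enumerate}
\end{theorem}

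\begin{proof}
(a) Take a hyperplane section of type $\sQ(2n-2,q)$, $\sQ^-(2n-1,q)$ or $\sH(2n-2,q^2)$, respectively. It has rank $n-1$, so it meets each generator in an $(n-1)$-space.

(b) For $\delta\in E^*$ with $\bar\delta=-\delta$, the form $b(\delta x,y)$ is alternating and nondegenerate. Its generators $M$ satisfy $M^\perp=\delta M$, so Lemma \ref{poisson} gives
\[
|M\cap Z|+|M\cap Z'|=2q^n/|K|,\qquad\text{where } Z'=\delta^{-1}Z=\{x:\tr_{F/K}(\delta^2x\bar x)=0\}.
\]
If $n$ is odd, take $K=\F_q$ and $\delta\in\F_{q^2}^*$ with $\delta^q=-\delta$. Then $\delta^2\in K$, so $Z'=Z$, and the points in $Z$ form a $k$-ovoid with $k=(q^{n-1}-1)/(q-1)$.

If $n$ is even, take $K=\F_{q^{n/2}}$. We may assume $\delta^2\notin K$, after multiplying $\delta$ by a primitive element of $F$ if necessary. The kernel of $\tr_{F/K}$ has dimension $1$ over $K$, so $Z\cap Z'=\{0\}$. Thus the points in $Z\cup Z'$ form a $k$-ovoid with $k=2(q^{n/2}-1)/(q-1)$. In both cases $0<k<(q^n-1)/(q-1)$.

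(c) Take $K=\F_{q^e}$, where $e$ divides $n$ and $1<e<n$. All vectors of $Z$ are singular for $Q$, so a generator $M$ satisfies $M^\perp\cap Z=M\cap Z$ by maximality. As $|M|=q^{n-1}$ and $|M^\perp|=q^{n+1}$, Lemma \ref{poisson} becomes $(q+1)q^e|M\cap Z|=q^n+q^{n+1}$. Hence $|M\cap Z|=q^{n-e}$, which lies strictly between $1$ and $|M|$.

(d) Return to the proof of Lemma \ref{elliptic}. We claim that $\sgn(g)=1$ whenever $g\in A$ fixes a line $m$. The argument given there applies if $R=m\cap m^\sigma$ is zero. Otherwise $R$, being $\sigma$-invariant, is spanned by a subspace of $E$, which is totally singular since $q$ is odd. So $\dim R=1$ and $R^\perp/R=m/R\oplus m^\sigma/R$. The eigenvalues of $g$ on $R$, $V/R^\perp$, $m/R$ and $m^\sigma/R$ have the form $\alpha,\alpha^{-1},\lambda,\lambda^q$, with $\alpha\in\F_q^*$. Since $h$ pairs the last two spaces nontrivially, $\lambda^2=\lambda(\lambda^q)^q=1$. Thus $\det g=\lambda^{q+1}=1$, proving the claim.

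The construction of $f$ therefore works on every $A$-orbit of lines. Adding one such function for each orbit and dualising gives a nowhere zero trade of $\sQ^-(5,q)$. Its positive points form a $\frac{q+1}{2}$-ovoid.
\end{proof}

\section{Unitary groups of odd dimension}\label{sec:unitary}

Let $h$ be a nondegenerate Hermitian form on $V=\F_{q^2}^{2r+1}$. Over $\F_q$, the map $v\mapsto h(v,v)$ is a quadratic form with polar form $\tr_{\F_{q^2}/\F_q}\circ\, h$. If $M$ is a generator for $h$, then $M^\perp$ is the same for both forms, and $M^\perp/M$ is anisotropic of dimension $2$ over $\F_q$. So the quadric is $\sQ^-(4r+1,q)$, and every Hermitian generator is one of its generators.

The two forms have the same singular vectors, so the Hermitian points, viewed as lines of the quadric, partition its points. This is why the $k$-ovoid of $\sQ^-(4r+1,q)$ proposed in \cite{BGLR} is trivial. It also lets us transfer a trade, provided that the support meets each part at most once.

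\begin{theorem}\label{unitary}
For all $r\ge2$ and all prime powers $q$, the polar space $\sH(2r,q^2)$ has a trade, and $\PGammaU(2r+1,q)$ is non-spreading on isotropic points.
\end{theorem}

\begin{proof}
Fix a Hermitian generator $M$. As $2r-2\ge r$, there is an $\F_q$-subspace $L$ of $M$ of dimension $2r-2$ that spans $M$ over $\F_{q^2}$. Taking $\perp$ in the quadric, $L^\perp/L$ carries $\sQ^-(5,q)$, and $M/L$ is one of its lines. By Lemma \ref{elliptic} and Witt's theorem, it has a trade $f$ vanishing on $M/L$. The cone $f^L$ is a trade of $\sQ^-(4r+1,q)$ supported on $L^\perp\setminus M$.

Suppose that a Hermitian point $P=\langle v\rangle$ contains two points of this support. Then $P\subseteq L^\perp$, so $\lambda h(v,x)$ has trace zero for all $\lambda\in\F_{q^2}$ and $x\in L$. Hence $h(v,L)=0$, and so $h(v,M)=0$. By maximality $P\subseteq M$, a contradiction.

Now assign to each Hermitian point the sum of $f^L$ over the $\F_q$-points in it. By the previous paragraph, this function is nonzero and has values in $\{-1,0,1\}$. It sums to zero on Hermitian generators, since these are generators of the quadric. So it is a trade, and Lemma \ref{witness} applies.
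\end{proof}

\section{Classical groups acting on $d$-spaces}

The following consequence contains \cite[Theorems 4.3 and 5.2]{BGLR}.

\begin{corollary}\label{subspaces}
The full semisimilarity group of a finite classical polar space of rank $r\ge2$ is non-spreading on totally singular $d$-spaces, for every $d$ with $1\le d\le r$.
\end{corollary}

\begin{proof}
Suppose $d<r$, and fix a totally singular $(d-1)$-space $T$. By Theorems \ref{main} and \ref{unitary}, $T^\perp/T$ has a trade. View it as a function on the totally singular $d$-spaces containing $T$, and extend it by zero. Its sum over the $d$-spaces in a generator is zero, whether or not that generator contains $T$. Apply Lemma \ref{witness}.

For $d=r$, let $Y$ be the set of generators on a point. We need a trade of the dual structure. In a quadric of rank $2$, give the values $1$ and $-1$ to the two reguli of a $\sQ^+(3,q)$ contained in it. For $\sW(3,q)$ and $\sH(3,q^2)$, use (F1) and Theorem \ref{main}. For $\sH(4,q^2)$, extend by zero from a section $\sH(3,q^2)$.

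In higher rank, fix a totally singular $(r-2)$-space $L$. View such a function for $L^\perp/L$ as a function on the generators containing $L$, and extend it by zero. The generators containing both $L$ and a given point correspond to no lines of $L^\perp/L$, to the lines on one point, or to all lines. In each case the sum is zero, and Lemma \ref{witness} applies again.
\end{proof}

\section{Concluding remarks}

In rank $1$ the action on points is $2$-transitive, and hence spreading \cite{ACS}. So the full semisimilarity group of a finite classical polar space is spreading on points exactly when the rank is $1$. Theorem \ref{unitary} makes \cite[Conjecture 4.1]{BGLR} unnecessary for this purpose, but does not prove it. Nor do our arguments decide whether $\sQ^-(2n-1,q)$ has a nontrivial $k$-ovoid for a prime $n\ge5$. None of the constructions listed in \cite[Remark 1.2]{GMP} applies in these dimensions.

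\end{document}
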